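\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Eigenvalue asymptotics for mirror curves]{Asymptotics with power saving remainder for the eigenvalues of functional-difference operators for mirror curves}
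\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Weyl quantization $H$ of a real exponential sum $\sigma(z)=\sum_v c_v\e^{v\cdot z}$ on $\R^2$ whose Newton polygon $\Delta$ contains the origin in its interior and whose partial sums along the sides of $\Delta$ are positive. For every fixed $\hbar>0$ we prove that the $j$-th eigenvalue of $H$ satisfies
\[
|\{\sigma\le\lambda_j\}|=2\pi\hbar\left(j-\tfrac12\right)+\tfrac{\hbar^2}{12}|\Delta|+O(\lambda_j^{-\delta})
\]
with some $\delta>0$, where $|\cdot|$ denotes area. This class contains the mirror curve operators $H(\zeta)$ and $H_{m,n}$, for which Laptev, Schimmer and Takhtajan found the leading term of the Weyl law. We deduce the Weyl law with optimal bounded remainder, four terms of the asymptotics of the Riesz mean, and the cubic and Airy asymptotics predicted for the Fredholm determinant of $H^{-1}$ and its Taylor coefficients.
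\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Fix $b>0$ and consider on $L^2(\R)$ the self-adjoint operators $\sx=2\pi bx$ and $\sy=-\ii b\,\mathrm{d}/\mathrm{d}x$, so that
\[
[\sx,\sy]=\ii\hbar,\qquad \hbar=2\pi b^2 .
\]
The Weyl operators $U=\e^{-\sy}$ and $V=\e^{\sx}$ act as the shift $x\mapsto x+\ii b$ and as multiplication by $\e^{2\pi bx}$. With $q=\e^{\ii\pi b^2}$, $\zeta>0$ and $m,n\in\N$, the functional-difference operators
\begin{align}
H(\zeta)&=U+U^{-1}+V+\zeta V^{-1}=\e^{-\sy}+\e^{\sy}+\e^{\sx}+\zeta\e^{-\sx},\label{eq:type1}\\
H_{m,n}&=U+V+q^{-mn}U^{-m}V^{-n}=\e^{-\sy}+\e^{\sx}+\e^{m\sy-n\sx}\label{eq:type2}
\end{align}
quantize the mirror curves of the local Calabi--Yau threefolds over $\mathbb{P}^1\times\mathbb{P}^1$ and $\mathbb{P}(1,m,n)$. Other toric threefolds lead to operators and symbols of the form
\begin{equation}\label{eq:H}
H=\sum_{v\in\cA}c_v\e^{v\cdot\sz},\qquad \sigma(z)=\sum_{v\in\cA}c_v\e^{v\cdot z},\qquad \sz=(\sx,\sy),\quad z\in\R^2,
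\end{equation}
with a finite set $\cA\subset\R^2$. The convex hull $\Delta$ of $\cA$ is the Newton polygon.

Grassi, Hatsuda and Mari\~no \cite{GHM} conjectured that the spectra of such operators are determined by enumerative invariants of the threefold; see also \cite{WZH}. The trace class property of $H(\zeta)^{-1}$ and $H_{m,n}^{-1}$ was established by Kashaev and Mari\~no \cite{KM}. Laptev, Schimmer and Takhtajan \cite{LST} proved for the eigenvalues $\lambda_j$ and their counting function $N(\lambda)$ that
\begin{equation}\label{eq:LST}
\sum_{j\ge1}(\lambda-\lambda_j)_+=a_2\lambda\log^2\lambda+O(\lambda\log\lambda),\qquad N(\lambda)\sim a_2\log^2\lambda,
\end{equation}
where $a_2=(\pi b)^{-2}$ for $H(\zeta)$ and $a_2=(m+n+1)^2/(8\pi^2b^2mn)$ for $H_{m,n}$. Their method has since been applied to other potentials \cite{LST2,Qiu} and to further bounds on the Riesz mean of $H(\zeta)$ \cite{Cardona}.

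The closest result on individual eigenvalues known to us is due to Doran, Kerr and Sinha Babu \cite[Theorem A]{DKS}. It concerns the special value $\hbar=2\pi$ and tempered symbols with a reflexive polygon $\Delta\subset\R\times[-1,1]$. They construct explicit eigenfunctions, and show by comparison with the Weyl law that these account for almost all eigenvalues. For the Baxter equation of the $q$-Toda chain, whose two-particle case corresponds to $H(\zeta)$, implicit quantization conditions involving a nonlinear integral equation are given in \cite{BKP}. Lower order terms in the Weyl law have been predicted by the Fermi gas method of Mari\~no and Putrov \cite{MP}, which rests on a formal expansion in $\hbar$. We refer to \cite{GHM,Hatsuda} for the operators \eqref{eq:type1} and \eqref{eq:type2} and to \cite{HKP} for more general polygons.

In this paper we locate every large eigenvalue of \eqref{eq:H}, together with its index, for all $\hbar>0$ and all polygons with the origin in their interior. The exponents need not be lattice points, and the only condition on the real coefficients is positivity of the sums along the sides of $\Delta$. The main result, Theorem \ref{th:main}, states that for some $\delta>0$
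\begin{equation}\label{eq:BS}
\big|\{z\in\R^2:\sigma(z)\le\lambda_j\}\big|=2\pi\hbar\left(j-\frac12\right)+\frac{\hbar^2}{12}|\Delta|+O(\lambda_j^{-\delta}).
\end{equation}
For the operator $H(\zeta)$ this reads
\begin{equation}\label{eq:ev1}
\frac{\log^2\lambda_j-\frac12\log\zeta\,\log\lambda_j}{(\pi b)^2}-\frac{b^2+b^{-2}}{6}=j-\frac12+O(\lambda_j^{-\delta}),
\end{equation}
and for the operator $H_{m,n}$ it reads
\begin{equation}\label{eq:ev2}
\frac{c_{m,n}}{(2\pi b)^2}\log^2\lambda_j-d_{m,n}=j-\frac12+O(\lambda_j^{-\delta}),
\end{equation}
where
\[
c_{m,n}=\frac{(m+n+1)^2}{2mn},\qquad
d_{m,n}=\frac{(1+m+n)b^2+(1+m^{-1}+n^{-1})b^{-2}}{24}.
\]
Corollary \ref{cor:weyl} then replaces the first formula in \eqref{eq:LST} by an expansion with remainder $O(\lambda/\log^2\lambda)$, and the second by a formula whose remainder is at most $\frac12+O(\lambda^{-\delta})$. Corollary \ref{cor:det} proves the large argument behaviour of the Fredholm determinant predicted in \cite{GHM}, up to the value of one constant. We do not determine the best $\delta$, and we do not prove the exact quantization conditions of \cite{GHM,WZH}.

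The proof starts from the coherent state representation of \cite{LST}. As in the formal calculation of \cite{MP}, we regard the curve $\sigma=\lambda$ as a polygon with rounded corners and treat each corner separately. To justify this at fixed $\hbar$ we show, by the argument of Combes and Thomas \cite{CT}, that $(1+H/\lambda)^{-1}$ is exponentially local in phase space. The corner operators are diagonalized by a variant of Faddeev's quantum dilogarithm \cite{Faddeev,KM}. This produces both a sequence of eigenvalues and a trace formula. Comparing the two is in the spirit of \cite{DKS}, but our trace formula is accurate enough to detect a single missing eigenvalue.

\section{The Operator $H$}\label{sec:H}
Let $\cA\subset\R^2$ be finite and let $c_v\in\R\setminus\{0\}$ for $v\in\cA$. Denote by $v_1,\dots,v_r$ the vertices of $\Delta$ in counterclockwise order, with indices modulo $r$, and put $\cA_k=\cA\cap[v_k,v_{k+1}]$. We assume throughout that
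\begin{equation}\label{eq:hyp}
0\in\operatorname{int}\Delta,\qquad \sigma_k(z):=\sum_{v\in\cA_k}c_v\e^{v\cdot z}>0\quad\text{for all $z\in\R^2$ and all $k$}.
\end{equation}
The second condition holds, for example, if $c_v>0$ for $v\in\partial\Delta$. Write $M_v=\e^{v\cdot\sz}$. The operator \eqref{eq:H} is defined by the quadratic form
\[
h[u]=\sum_{v\in\cA}c_v\|M_{v/2}u\|^2,\qquad u\in\bigcap_{v\in\cA}D(M_{v/2}).
\]

\begin{proposition}\label{prop:spec}
The form $h$ is closed and bounded below. For each $\alpha>0$ the functions $\e^{-\alpha x^2+cx}$, $c\in\C$, span a form core. The associated self-adjoint operator $H$ has compact resolvent.
\end{proposition}

The proof is given in Sect.~\ref{subsec:resolvent}. Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $H$, repeated according to multiplicity.

Put $v\wedge v'=\det(v,v')$ and $\kappa_k=v_k\wedge v_{k+1}>0$. We call
\begin{equation}\label{eq:coord}
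x=\kappa_k^{-1}(v_k-v_{k+1})\cdot z,\qquad y=v_k\cdot z
\end{equation}
the \emph{$k$-th corner coordinates}; this change of variables has determinant one. Writing $v\in\cA_k$ as $(1-t_v)v_k+t_vv_{k+1}$, we have
\[
\sigma_k(z)=\e^yf_k(x),\qquad f_k(x)=\sum_{v\in\cA_k}c_v\e^{-t_v\kappa_kx}>0 .
\]
Letting $x\to+\infty$ shows that $c_{v_k}>0$. We set $\gamma_k=\log c_{v_k}$, $\ell_k(z)=v_k\cdot z+\gamma_k$ and
\begin{gather*}
\Pi_E=\{z:\ell_k(z)\le E\text{ for all }k\},\\
I_k=\int_\R\big(\log f_k(x)-\max\{\gamma_k,\gamma_{k+1}-\kappa_kx\}\big)\dd x .
\end{gather*}
For large $E$ the vertices of the polygon $\Pi_E$ are affine functions of $E$, so that
\begin{equation}\label{eq:P}
P(E)=a_2E^2+a_1E+a_0:=\frac1{2\pi\hbar}\Big(|\Pi_E|-\sum_{k=1}^rI_k-\frac{\hbar^2}{12}|\Delta|\Big)
\end{equation}
defines a quadratic polynomial with $a_2>0$.

\begin{theorem}\label{th:main}
Let $\hbar>0$ and assume \eqref{eq:hyp}. There is $\delta>0$ such that
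\[
P(\log\lambda_j)=j-\frac12+O(\lambda_j^{-\delta})\quad\text{as}\quad j\to\infty,
\]
and \eqref{eq:BS} holds. In particular, all but finitely many eigenvalues are simple.
\end{theorem}

Let $B_l(t)$ be the $l$-th Bernoulli polynomial evaluated at the fractional part $\{t\}$. Thus $B_1(t)=\{t\}-\frac12$ and $B_2(t)=\{t\}^2-\{t\}+\frac16$.

\begin{corollary}\label{cor:weyl}
Let $N(\lambda)=\#\{j:\lambda_j<\lambda\}$ and $E=\log\lambda$. As $\lambda\to\infty$,
\begin{gather*}
|N(\lambda)-P(E)|\le\frac12+O(\lambda^{-\delta}),\\
\sum_{j\ge1}(\lambda-\lambda_j)_+=\lambda\left(P(E)-P'(E)+P''(E)-\frac{B_2\big(P(E)+\frac12\big)}{2P'(E)}+O(E^{-2})\right).
\end{gather*}
\end{corollary}

\begin{corollary}\label{cor:det}
Suppose that $\lambda_1>0$. There are $A\in\R$ and $\delta>0$ such that, as $s\to+\infty$,
\[
\log\det(1+\e^sH^{-1})=J_0(s)+O(\e^{-\delta s}),
\]
where $J_0(s)=\frac{a_2}3s^3+\frac{a_1}2s^2+\big(a_0+\frac{\pi^2}3a_2\big)s+A$. If $\det(1+tH^{-1})=\sum_{l\ge0}Z_lt^l$ and $s_*=-a_1/(2a_2)$, then, as $l\to\infty$,
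\[
Z_l=a_2^{-1/3}\e^{J_0(s_*)-ls_*}\Ai\Big(a_2^{-1/3}\big(l-J_0'(s_*)\big)\Big)\big(1+O(\e^{-\delta\sqrt l})\big).
\]
\end{corollary}

\begin{remark}
Without the term $\hbar^2|\Delta|/12$, formula \eqref{eq:BS} is the Bohr--Sommerfeld rule. Thus, however large $\hbar$ is, only one quantum correction survives at high energy, and it does not depend on the coefficients $c_v$. The constant $\frac12$ in Corollary \ref{cor:weyl} is optimal because $N$ has integer jumps.
\end{remark}

After the preparations in Sect.~\ref{subsec:coherent}--\ref{subsec:resolvent}, we derive the trace formula in Sect.~\ref{subsec:trace} and construct eigenvalues in Sect.~\ref{subsec:quant}. The results above are deduced in Sect.~\ref{subsec:N} and \ref{subsec:det}.

Replacing each $v$ by $\sqrt\hbar\,v$ and $\hbar$ by $1$ changes neither the spectrum, nor $P$, nor the assertion \eqref{eq:BS}. For the rest of this section we therefore take $\hbar=1$, $\sx=x$ and $\sy=-\ii\,\mathrm{d}/\mathrm{d}x$. The parameter $E$ is always sufficiently large. The positive constants $c,C,\delta$ depend only on $\sigma$ and may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. Inner products are linear in the first argument. For the standard facts on the Weyl calculus and on metaplectic operators see \cite{Folland}.

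\subsection{The Coherent State Representation}\label{subsec:coherent}
Let $v^\perp$ be the vector $v$ rotated counterclockwise by $\pi/2$. The phase space translations $T_a=\e^{-\ii a\wedge\sz}$, $a\in\R^2$, satisfy
\begin{equation}\label{eq:T}
T_aT_{a'}=\e^{-\frac\ii2a\wedge a'}T_{a+a'},\qquad T_a^*M_vT_a=\e^{v\cdot a}M_v,\qquad T_{v^\perp}=\e^{\ii v\cdot\sz}.
\end{equation}
Put $g(x)=\pi^{-1/4}\e^{-x^2/2}$, $g_z=T_zg$ and $\mathrm{d}\mu=\mathrm{d}z/2\pi$. The coherent state transform $(\cC u)(z)=\wt u(z)=\langle u,g_z\rangle$ is an isometry of $L^2(\R)$ into $L^2(\R^2,\mathrm{d}\mu)$. The identity $\langle\psi,u\rangle=\int\wt\psi\,\overline{\wt u}\dd\mu$ extends to tempered distributions $\psi$ and Schwartz functions $u$. We have $|\langle g_z,g_{z'}\rangle|=\e^{-|z-z'|^2/4}$, and $M_vg_z$ is a multiple of $g_{z+v}$ with norm $\e^{v\cdot z+|v|^2/2}$.

As in \cite{LST},
\begin{equation}\label{eq:rep}
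\|M_{v/2}u\|^2=\e^{-|v|^2/4}\int\e^{v\cdot z}|\wt u(z)|^2\dd\mu(z),
\end{equation}
and the right-hand side is finite exactly when $u\in D(M_{v/2})$. For $v=(t,0)$ this follows from $\int|\wt u(x,y)|^2\dd y=2\pi(|u|^2*g^2)(x)$. The general case follows by a rotation, which is implemented by the harmonic oscillator and fixes $g$ up to a phase.

By a \emph{weight} we mean a positive function $\varpi$ on $\R^2$ whose logarithm is Lipschitz. All weights below have Lipschitz constants bounded independently of $E$. Put $\|u\|_\varpi^2=\int\varpi|\wt u|^2\dd\mu$. The kernel of $\cC\cC^*$ has modulus $\e^{-|z-z'|^2/4}$, and $\varpi(z)\le\e^{C|z-z'|}\varpi(z')$. Hence the Young and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:schur}
\|\cC^*\Phi\|_\varpi^2\le C\int\varpi|\Phi|^2\dd\mu,\qquad \varpi(z)|\wt u(z)|^2\le C\|u\|_\varpi^2 .
\end{equation}
We shall use the weights
\begin{gather*}
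w=\sum_{v\in\cA}\e^{v\cdot z},\qquad w_k=\sum_{v\in\cA_k}\e^{v\cdot z},\qquad w_k'=w-w_k,\\
W=1+\e^{-E}w,\qquad W_k=1+\e^{-E}w_k,\qquad \Theta_k=\e^{-E}w_k'/W_k .
\end{gather*}
Let $h_k$ be the form defined like $h$, with $\cA_k$ in place of $\cA$. By \eqref{eq:rep},
\begin{equation}\label{eq:tau}
h[u]=\int\tau|\wt u|^2\dd\mu,\qquad \tau(z)=\sum_{v\in\cA}c_v\e^{-|v|^2/4}\e^{v\cdot z},
\end{equation}
and $h_k$ is represented in the same way by the sum $\tau_k$ over $\cA_k$.

We next divide the phase plane into sectors. Let $\nu(z)=\max_{v\in\cA}v\cdot z$, so that $\nu(z)\asymp|z|$ and $w\asymp\e^\nu$. The polygon $\{\nu\le1\}$ has vertices $p_k$ determined by $v_k\cdot p_k=v_{k+1}\cdot p_k=1$, and $p_k-p_{k-1}=s_kv_k^\perp$ with $s_k>0$. The vertices of $\Pi_E$ are $Ep_k+o_k$, where $\ell_k(o_k)=\ell_{k+1}(o_k)=0$. Since $o\wedge v^\perp=o\cdot v$, the shoelace formula gives
\begin{equation}\label{eq:area}
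|\Pi_E|=\sum_{k}\Big(\frac{E^2}2\,p_{k-1}\wedge p_k-Es_k\gamma_k\Big)+\mathrm{const}.
\end{equation}

On the cone $K_k$ spanned by $p_{k-1}$ and $p_k$ we have $\nu(z)=v_k\cdot z$. The rays through the midpoints of the segments $[p_{k-1},p_k]$ cut the plane into sectors $S_1,\dots,S_r$, numbered so that $p_k\in S_k$. In the interior of $K_k\cup K_{k+1}$, away from the origin, the maximum defining $\nu$ is attained only on $\cA_k$. By homogeneity and compactness there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:eta}
w_k\asymp\e^{\nu},\qquad w_k'\le C\e^{(1-\eta)\nu}
\end{equation}
on a sector $S_k^*$ slightly wider than $S_k$ on both sides. It follows that $\Theta_k\le C\e^{-\eta\max(E,\nu)}$ there, and so
\begin{equation}\label{eq:Theta}
\Theta_k(z)\le C\e^{-\delta(E+|z|)},\qquad z\in S_k .
\end{equation}
Since no $p_j$ lies on the boundary of a sector $S_k$, we also have
\begin{equation}\label{eq:far}
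|z-Ep_j|\ge c(E+|z|)\quad\text{for $z\in\partial S_k$ and all $j,k$}.
\end{equation}

\subsection{The Corner Operators}\label{subsec:corner}
Fix $k$ and write $\kappa=\kappa_k$, $f=f_k$, $\varphi=\log f$. We work in the coordinates \eqref{eq:coord}, which are implemented by a metaplectic operator. Such an operator preserves the Schwartz space and acts on Weyl symbols by the change of variables.

By the Paley--Wiener theorem, $D(\e^{\sy/2})$ is the Hardy space of the strip $-\frac12<\im x<0$, and $\e^{\sy/2}u=u(\cdot-\frac\ii2)$. For $v\in\cA_k$ we have $M_v=\e^{\ii t_v\kappa\sx^2/2}\e^{\sy}\e^{-\ii t_v\kappa\sx^2/2}$. Hence the domain of $h_k$ consists of the boundary values of functions holomorphic in this strip with
\begin{equation}\label{eq:hardy}
\sup_{0<s<1/2}\int_\R(1+\e^{-2s\kappa x})|u(x-\ii s)|^2\dd x<\infty,
\end{equation}
and $\|M_{v/2}u\|^2=\int\e^{-t_v\kappa x}|u(x-\frac\ii2)|^2\dd x$. By \eqref{eq:hyp} we have $f(x)\asymp\sum_{v\in\cA_k}\e^{-t_v\kappa x}$, and therefore
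\begin{equation}\label{eq:hk}
h_k[u]=\int_\R f(x)\big|u(x-\tfrac\ii2)\big|^2\dd x\asymp\|u\|_{w_k}^2 .
\end{equation}
Thus $h_k$ is closed and non-negative. Let $H_k$ be its operator.

Let $\theta$ be a real primitive of $\rho*\varphi$, where $\rho(t)=\pi/(2\cosh^2\pi t)$ is an even probability density with variance $\frac1{12}$. This is a known way of solving the difference equation \eqref{eq:diff} below, cf.~\cite{Ruijsenaars}. If $f$ has two terms, $\e^{\ii\theta}$ is essentially the quantum dilogarithm and the next statement is well known, cf.~\cite{Faddeev,KM}.

\begin{proposition}\label{prop:diag}
We have $H_k=\e^{-\ii\theta(\sx)}\e^{\sy}\e^{\ii\theta(\sx)}$.
\end{proposition}

\begin{proof}
Since $|f(x+\ii s)-f(x)|\le C|s|f(x)$ for $|s|\le1$, the function $\varphi$ is holomorphic in a strip $|\im x|\le\eps$. In this strip
\[
\varphi(x)=\gamma_k+O(\e^{-\delta\re x}),\qquad \varphi(x)=\gamma_{k+1}-\kappa x+O(\e^{\delta\re x}).
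\]
The formula $\theta'(x+\ii s+\ii s')=\int\rho(t+\ii s)\varphi(x-t+\ii s')\dd t$, where $|s|<\frac12$ and $|s'|\le\eps$, continues $\theta$ to a neighbourhood of the strip $|\im x|\le\frac12$. Convolution with $\rho$ fixes affine functions. Hence, uniformly for $|\im x|\le\frac12$ and $\pm\re x\ge0$,
\begin{equation}\label{eq:theta}
|\theta(x)-\theta_\pm(x)|+|\theta'(x)-\theta'_\pm(x)|\le C\e^{-\delta|\re x|},
\end{equation}
where $\theta_+(x)=\gamma_kx+\beta_+$ and $\theta_-(x)=\gamma_{k+1}x-\frac\kappa2x^2+\beta_-$ with real constants $\beta_\pm$. In particular $|\e^{\ii\theta(x-\ii s)}|^2\asymp1+\e^{-2s\kappa x}$ for real $x$ and $0\le s\le\frac12$. So \eqref{eq:hardy} is equivalent to $\e^{\ii\theta}u\in D(\e^{\sy/2})$.

For real $x$ and $0<s<\frac12$,
\[
\theta(x+\ii s)-\theta(x-\ii s)=\ii\int_\R\frac{\sin2\pi s}{\cosh2\pi t+\cos2\pi s}\,\varphi(x-t)\dd t .
\]
The kernel is positive, has mass $2s$ and concentrates at $t=0$ as $s\to\frac12$. Therefore
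\begin{equation}\label{eq:diff}
\theta(x+\tfrac\ii2)-\theta(x-\tfrac\ii2)=\ii\varphi(x),
\end{equation}
that is, $|\e^{\ii\theta(x-\ii/2)}|^2=f(x)$. By \eqref{eq:hk}, $h_k[u]=\|\e^{\sy/2}\e^{\ii\theta}u\|^2$, and the two forms have the same domain.
\end{proof}

We shall twice use the following observation, which is proved by taking a weighted geometric mean. For some $\delta'>0$,
\begin{equation}\label{eq:mean}
\min\{\e^{-\delta|x|},\e^{C|x|-\delta|y|}\}\le\e^{-\delta'|z|}.
\end{equation}
From now on $F(y)=(1+\e^y)^{-1}$.

\begin{proposition}\label{prop:symbol}
The Weyl symbol of $(1+H_k)^{-1}$ equals $(1+\sigma_k)^{-1}+d_k$, where
\[
|d_k(z)|\le C\e^{-\delta|z|},\qquad \int_{\R^2}d_k(z)\dd z=-\frac{\kappa_k}{24}.
\]
\end{proposition}

\begin{proof}
The distribution $\check F(t)=(2\pi)^{-1}\int F(y)\e^{\ii ty}\dd y$ is the sum of half the Dirac mass at $0$ and the principal value of $(2\ii\sinh\pi t)^{-1}$. At the point $(x+\frac t2,x-\frac t2)$, the kernel of $(1+H_k)^{-1}=\e^{-\ii\theta}F(\sy)\e^{\ii\theta}$ is $\e^{-\ii\theta(x+t/2)+\ii\theta(x-t/2)}\check F(t)$. The kernel of the operator with symbol $(1+\sigma_k)^{-1}=F(y+\varphi(x))$ is $\e^{-\ii t\varphi(x)}\check F(t)$. Thus
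\[
d_k=\int_\R\Lambda(x,t)\e^{-\ii ty}\dd t,\qquad
\Lambda(x,t)=\frac{\e^{-\ii\theta(x+t/2)+\ii\theta(x-t/2)}-\e^{-\ii t\varphi(x)}}{2\ii\sinh\pi t}.
\]

For real $t$ the numerator is bounded by $\big|\int_{-t/2}^{t/2}(\theta'(x+s)-\varphi(x))\dd s\big|$. This is always at most $C|t|(1+|t|)$. For $|t|\le|x|$ it is at most $C|t|\e^{-\delta|x|}$, because $\theta'$ and $\varphi$ are then exponentially close to the same affine function. Hence $|\Lambda|\le C\e^{-\delta|x|-|t|}$ and $|d_k|\le C\e^{-\delta|x|}$.

In a strip $|\im t|\le\eps$ the function $\Lambda(x,\cdot)$ is holomorphic, and its numerator is $O(\e^{C\eps(|x|+|t|)})$. For small $\eps$ we may shift the contour to $\im t=\pm\eps$ and obtain $|d_k|\le C\e^{C|x|-\eps|y|}$. Now \eqref{eq:mean} gives the first claim.

By Fourier inversion, $\int d_k\dd y=2\pi\Lambda(x,0)=\varphi(x)-(\rho*\varphi)(x)$. The function $\varphi''$ is integrable with integral $\kappa$, so Taylor's formula gives
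\[
\int_\R\big(\varphi(x-t)-\varphi(x)+t\varphi'(x)\big)\dd x=\frac{\kappa t^2}2 .
\]
Integrating against $\rho(t)$ we find $\int(\rho*\varphi-\varphi)\dd x=\kappa/24$.
\end{proof}

Finally we describe the generalized eigenfunction $\psi_k=\e^{-\ii\theta}$. The derivatives of $\theta$ grow at most linearly, so $\e^{\pm\ii\theta}$ and $F(\sy)$ preserve the Schwartz space. Since $F(0)=\frac12$, Proposition \ref{prop:diag} gives
\begin{equation}\label{eq:geneig}
\langle\psi_k,(1+H_k)^{-1}u\rangle=\tfrac12\langle\psi_k,u\rangle
\end{equation}
for Schwartz functions $u$.

Let $\ell(z)=v\cdot z+\gamma$ with $v\ne0$. We call a tempered distribution $\phi$ a \emph{plane wave for $\ell$} if $\e^{\ii t\ell(\sz)}\phi=\phi$ for all real $t$ and
\[
|\langle\phi,u\rangle|^2=\int_\R\langle\e^{\ii t\ell(\sz)}u,u\rangle\dd t
\]
for all Schwartz functions $u$. This notion is invariant under metaplectic changes of coordinates, and two plane waves for $\ell$ differ by a constant factor of modulus one. Taking $u=g_z$ in the original coordinates, we get
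\begin{equation}\label{eq:plane}
|\wt\phi(z)|^2=2\sqrt\pi\,|v|^{-1}\e^{-\ell(z)^2/|v|^2}.
\end{equation}

\begin{proposition}\label{prop:wave}
The functions $\phi_k^+=\e^{-\ii\theta_+}$ and $\phi_k^-=\e^{-\ii\theta_-}$ are plane waves for $\ell_k$ and $\ell_{k+1}$ respectively. The transform $\wt\psi_k$ is bounded, and
\[
|\wt\psi_k(z)-\wt\phi_k^\pm(z)|\le C\e^{-\delta|z|}\quad\text{if}\quad\pm(v_k-v_{k+1})\cdot z\ge0 .
\]
\end{proposition}

\begin{proof}
The constant $1$ is a plane wave for $y$, and $\e^{-\ii\theta_\pm}\sy\,\e^{\ii\theta_\pm}=\sy+\theta_\pm'(\sx)$ equals $\ell_k(\sz)$ and $\ell_{k+1}(\sz)$ respectively. This proves the first claim.

In the corner coordinates $g_z$ becomes, up to a phase, the function $\xi\mapsto c\,\e^{\ii y\xi-\alpha(\xi-x)^2}$ with a fixed $\alpha$, $\re\alpha>0$. So $\wt\psi_k$ is bounded, and we have to estimate
\[
\int_\R\big(\e^{-\ii\theta(\xi)}-\e^{-\ii\theta_\pm(\xi)}\big)\e^{-\ii y\xi-\bar\alpha(\xi-x)^2}\dd\xi,\qquad \pm x\ge0 .
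\]
By \eqref{eq:theta} the bracket is $O(\e^{\mp\delta\xi})$ on $\R$, which gives the bound $C\e^{-\delta|x|}$. It is $O(\e^{C|\xi|})$ for $|\im\xi|\le\frac12$, so a shift of the contour gives the bound $C\e^{C|x|-|y|/2}$. It remains to apply \eqref{eq:mean}.
\end{proof}

We now return to the original coordinates, keeping the names $\psi_k$ and $\phi_k^\pm$ for the corresponding distributions.

\subsection{Deriving Bounds on the Resolvent}\label{subsec:resolvent}
We begin with a G\aa rding inequality. If $c_v>0$ on $\partial\Delta$, it is immediate from \eqref{eq:tau}. In general we use a partition of unity.

\begin{proof}[Proof of Proposition \ref{prop:spec}]
The domain of $h$ is the Hilbert space $\{u:\|u\|_w<\infty\}$. We claim that
\begin{equation}\label{eq:garding}
c\|u\|_w^2-C\|u\|^2\le h[u]\le C\|u\|_w^2 .
\end{equation}
The upper bound is clear. Write $X\approx Y$ if for every $\eps>0$ there is $C_\eps$ with $|X-Y|\le\eps\|u\|_w^2+C_\eps\|u\|^2$ for all $u$. Choose smooth real functions $\chi_k$ with $\sum\chi_k^2=1$ which for $|z|\ge1$ are homogeneous of degree zero and vanish outside $S_k^*$. Put $u_k=\cC^*(\chi_k\wt u)$. Then
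\[
(\wt u_k-\chi_k\wt u)(z)=\int\big(\chi_k(z')-\chi_k(z)\big)\langle g_{z'},g_z\rangle\wt u(z')\dd\mu(z')
\]
and $|\chi_k(z')-\chi_k(z)|\le C|z-z'|/(1+|z'|)$. As in \eqref{eq:schur} we obtain
\[
\int w|\wt u_k-\chi_k\wt u|^2\dd\mu\le C\int\frac{w|\wt u|^2}{(1+|z|)^2}\dd\mu\approx0 .
\]
By the Cauchy--Schwarz inequality we may thus interchange $|\wt u_k|^2$ and $\chi_k^2|\wt u|^2$, in the sense of $\approx$, in integrals against functions bounded by $Cw$. Moreover $|\tau-\tau_k|\le Cw_k'$, and $\chi_k^2w_k'/w\to0$ at infinity by \eqref{eq:eta}. Using \eqref{eq:hk} we conclude that
\[
h[u]\approx\sum_k\int\tau_k\chi_k^2|\wt u|^2\dd\mu\approx\sum_kh_k[u_k]\ge c\sum_k\|u_k\|_{w_k}^2\approx c\|u\|_w^2 .
\]
This proves \eqref{eq:garding}, so $h$ is closed and bounded below.

The operators $\cC^*1_{\{|z|<L\}}\cC$ are compact. Since $w\to\infty$ at infinity, they converge in norm, as $L\to\infty$, to the embedding of the form domain into $L^2(\R)$. Hence the resolvent is compact. By \eqref{eq:schur}, the integrals $\int_{|z|<L}\wt u(z)g_z\dd\mu$ converge to $u$ in $\|\cdot\|_w$, and they lie in the $\|\cdot\|_w$-closure of the span of the $g_z$. This gives the form core with $\alpha=\frac12$. Other values of $\alpha$ reduce to this one by a dilation, which preserves \eqref{eq:hyp}.
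\end{proof}

By \eqref{eq:garding} and \eqref{eq:hk}, uniformly for large $E$,
\begin{equation}\label{eq:coercive}
\fq[u]:=\|u\|^2+\e^{-E}h[u]\asymp\|u\|_W^2,\qquad \fq_k[u]:=\|u\|^2+\e^{-E}h_k[u]\asymp\|u\|_{W_k}^2 .
\end{equation}
We introduce the resolvents
\begin{equation}\label{eq:Rk}
R=(1+\e^{-E}H)^{-1},\qquad R_k=(1+\e^{-E}H_k)^{-1}=T_{Ep_k}(1+H_k)^{-1}T_{Ep_k}^*.
\end{equation}
The last equality follows from \eqref{eq:T}, since $v\cdot p_k=1$ on $\cA_k$. Put $R(z,z')=\langle Rg_{z'},g_z\rangle$ and define $R_k(z,z')$ likewise.

\begin{proposition}\label{prop:local}
For all $z,z'\in\R^2$,
\begin{equation}\label{eq:CT}
|R(z,z')|\le\frac{C\e^{-\delta|z-z'|}}{\sqrt{W(z)W(z')}},\qquad |R_k(z,z')|\le\frac{C\e^{-\delta|z-z'|}}{\sqrt{W_k(z)W_k(z')}}.
\end{equation}
For $z\in S_k$ and $z'\in\R^2$,
\begin{equation}\label{eq:local}
|R(z,z')-R_k(z,z')|\le C\e^{-\delta(E+|z|+|z-z'|)}.
\end{equation}
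\end{proposition}

\begin{proof}
For $a\in\C^2$ with $|a|\le1$, let $\fq^a$ be the form obtained from $\fq$ by replacing $c_v$ with $c_v\e^{v\cdot a}$. It depends holomorphically on $a$, and $|\fq^a[u]-\fq[u]|\le C|a|\|u\|_W^2$. Consider the space with norm $\|\cdot\|_W$. By \eqref{eq:coercive} and the Lax--Milgram lemma there is $\delta>0$, independent of $E$, such that for $|a|<2\delta$ the form $\fq^a$ defines an isomorphism of this space onto its antidual. The inverse $R^a$ is holomorphic in $a$ and uniformly bounded. By \eqref{eq:schur} the norm of $g_z$ in the antidual is at most $CW(z)^{-1/2}$, so that
\[
|\langle R^ag_{z'},g_z\rangle|\le C\big(W(z)W(z')\big)^{-1/2}.
\]
For real $a$ we have $R^a=T_a^*RT_a$. Hence, for a unit vector $e\in\R^2$, the identity
\[
R(z,z')=\big\langle R^{te^\perp}\e^{-\ii te\cdot\sz}g_{z'},\e^{-\ii\bar te\cdot\sz}g_z\big\rangle
\]
holds for small real $t$, and by analyticity for all complex $t$ with $|t|<2\delta$. At $t=\ii\delta$ the two vectors are $M_{\delta e}g_{z'}$ and $M_{-\delta e}g_z$. They are multiples of $g_{z'+\delta e}$ and $g_{z-\delta e}$, and the product of their norms is $\e^{\delta^2}\e^{-\delta e\cdot(z-z')}$. Choosing $e$ in the direction of $z-z'$ gives the first bound in \eqref{eq:CT}. The proof of the second is identical.

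Now let $z\in S_k$, $L=E+|z|$ and $u=R_kg_z$. Let $D$ be the disc with centre $z$ and radius $\eps L$. Since $\Theta_k$ is a weight, \eqref{eq:Theta} allows us to fix $\eps>0$ so that $\Theta_k\le C\e^{-\delta L}$ on $D$. Write $u=u_1+u_2$ with $u_1=\cC^*(1_D\wt u)$. By \eqref{eq:CT} we have $W_k(z')|\wt u(z')|^2\le C\e^{-\delta|z-z'|}$. Hence \eqref{eq:schur} gives $\|u_1\|_W<\infty$ and
\[
\e^{-E}\|u_1\|_{w_k'}^2\le C\int_D\Theta_kW_k|\wt u|^2\dd\mu\le C\e^{-\delta L},\qquad \|u_2\|_{W_k}^2\le C\e^{-\delta L}.
\]
Put $u_3=u_1-Rg_z$. Since $\fq[Rg_z,u_3]=\langle g_z,u_3\rangle=\fq_k[u,u_3]$, we get
\[
c\|u_3\|_W^2\le\fq[u_3]=(\fq-\fq_k)[u_1,u_3]-\fq_k[u_2,u_3]\le C\e^{-\delta L}\|u_3\|_W .
\]
Thus $\|(R_k-R)g_z\|=\|u_2+u_3\|\le C\e^{-\delta L}$, which bounds the left-hand side of \eqref{eq:local}. By \eqref{eq:CT} that side is also at most $C\e^{-\delta|z-z'|}$. The geometric mean of the two bounds gives \eqref{eq:local}.
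\end{proof}

\subsection{Deriving a Trace Formula}\label{subsec:trace}

\begin{proposition}\label{prop:trace}
As $E\to\infty$,
\begin{gather}
\big|\{\sigma\le\e^E\}\big|=|\Pi_E|-\sum_kI_k+O(\e^{-\delta E})=2\pi P(E)+\frac{|\Delta|}{12}+O(\e^{-\delta E}),\label{eq:vol}\\
\tr(1+\e^{-E}H)^{-1}=P(E)+\frac{\pi^2}3a_2+O(\e^{-\delta E}).\label{eq:trace}
\end{gather}
\end{proposition}

\begin{proof}
We have $\sigma_k\asymp w_k$, and by \eqref{eq:eta} $\sigma=\sigma_k(1+O(\e^{-\eta\nu}))$ on $S_k$. Use the $k$-th corner coordinates, in which $Ep_k=(0,E)$. A point of $S_k$ lying in exactly one of the sets $\{\sigma\le\e^E\}$ and $\{\sigma_k\le\e^E\}$ satisfies $|x|\le CE$ and $y+\log f_k(x)=E+O(\e^{-\eta E})$. Such points fill an area $O(E\e^{-\eta E})$.

Within $S_k$, the sets $\{\sigma_k\le\e^E\}$ and $\Pi_E$ are given by
\[
y\le E-\log f_k(x)\qquad\text{and}\qquad y\le E-\max\{\gamma_k,\gamma_{k+1}-\kappa_kx\},
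\]
the other inequalities defining $\Pi_E$ being redundant by \eqref{eq:eta}. The signed area between these two graphs is $I_k$, and their vertical distance is $O(\e^{-\delta|x|})$. By \eqref{eq:far}, $S_k$ contains the disc of radius $cE$ about $Ep_k$, so the part of this area outside $S_k$ is $O(\e^{-\delta E})$. Summing over $k$ we obtain \eqref{eq:vol}.

The function $-F'$ is an even, exponentially decaying probability density with variance $\pi^2/3$. Therefore
\begin{equation}\label{eq:average}
-\int_\R P(s)F'(s-E)\dd s=P(E)+\frac{\pi^2}3a_2 .
\end{equation}
Put $\varrho=(1+\e^{-E}\sigma)^{-1}$ and $\varrho_k=(1+\e^{-E}\sigma_k)^{-1}$. Since $\sigma\ge cw-C$, we have $0<\varrho\le C$ for large $E$. The layer cake formula, \eqref{eq:vol} and \eqref{eq:average} give
\begin{equation}\label{eq:classical}
\begin{split}
\int\varrho\dd\mu&=-\frac1{2\pi}\int_0^\infty\big|\{\sigma\le\e^s\}\big|F'(s-E)\dd s+O(\e^{-E})\\
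&=P(E)+\frac{\pi^2}3a_2+\frac{|\Delta|}{24\pi}+O(\e^{-\delta E}).
\end{split}
\end{equation}

The expectation of an operator in the state $g_z$ is the convolution of its Weyl symbol with $G(z)=\pi^{-1}\e^{-|z|^2}$. By \eqref{eq:Rk} and Proposition \ref{prop:symbol},
\[
R_k(z,z)=(G*\varrho_k)(z)+(G*d_k)(z-Ep_k).
\]
We have $|\varrho-\varrho_k|\le C\Theta_k$, and $G*\Theta_k\le C\Theta_k$ because $\Theta_k$ is a weight. Thus \eqref{eq:Theta} and \eqref{eq:local} yield
\[
R(z,z)=(G*\varrho)(z)+(G*d_k)(z-Ep_k)+O(\e^{-\delta(E+|z|)}),\qquad z\in S_k .
\]
The function $G*d_k$ decays exponentially and has integral $-\kappa_k/24$. We integrate over $S_k$, use \eqref{eq:far} and sum over $k$. Since $R\ge0$, this gives
\[
\tr R=\int R(z,z)\dd\mu=\int\varrho\dd\mu-\frac1{48\pi}\sum_k\kappa_k+O(\e^{-\delta E}).
\]
As $\sum_k\kappa_k=2|\Delta|$, formula \eqref{eq:trace} follows from \eqref{eq:classical}.
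\end{proof}

\subsection{Deriving a Quantization Condition}\label{subsec:quant}
We now join the generalized eigenfunctions of the corner operators along the sides of $\Pi_E$. The constant phase acquired at each corner need not be computed, since the trace formula will determine the sum of these phases.

\begin{proposition}\label{prop:quasi}
There is $\beta\in[0,1)$ with the following property. If $E$ is large and $P(E)+\beta\in\Z$, then $H$ has an eigenvalue $\lambda>0$ with $|\log\lambda-E|\le C\e^{-\delta E}$.
\end{proposition}

\begin{proof}
Both $\phi_{k-1}^-$ and $\phi_k^+$ are plane waves for $\ell_k$. Hence $\phi_{k-1}^-=\e^{\ii\alpha_k}\phi_k^+$ with real $\alpha_k$ independent of $E$. By \eqref{eq:T},
\[
T_{Ep_k}=\e^{\frac\ii2E^2p_{k-1}\wedge p_k}\,T_{Ep_{k-1}}\,\e^{\ii Es_kv_k\cdot\sz},
\]
and the last factor multiplies $\phi_k^+$ by $\e^{-\ii Es_k\gamma_k}$. Therefore
\[
T_{Ep_k}\phi_k^+=\e^{\ii\omega_k}T_{Ep_{k-1}}\phi_{k-1}^-,\qquad \omega_k=\frac{E^2}2p_{k-1}\wedge p_k-Es_k\gamma_k-\alpha_k .
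\]
By \eqref{eq:area} there is a constant $\beta\in[0,1)$ with $\sum_k\omega_k\equiv2\pi(P(E)+\beta)$ modulo $2\pi$. Assume that $P(E)+\beta\in\Z$. Then there are numbers $\epsilon_k$ of modulus one, indexed modulo $r$, such that $\epsilon_kT_{Ep_k}\phi_k^+=\epsilon_{k-1}T_{Ep_{k-1}}\phi_{k-1}^-$ for all $k$. Let $\Phi_k$ be the coherent state transform of this distribution, and let $\Psi_k$ be that of $\epsilon_kT_{Ep_k}\psi_k$.

The functions $\Psi_k$ are uniformly bounded, and \eqref{eq:geneig} and \eqref{eq:Rk} give
\begin{equation}\label{eq:half}
\int R_k(z,z')\Psi_k(z')\dd\mu(z')=\tfrac12\Psi_k(z).
\end{equation}
By \eqref{eq:plane} and Proposition \ref{prop:wave},
\begin{equation}\label{eq:match}
\begin{gathered}
|\Phi_k(z)|^2=2\sqrt\pi\,|v_k|^{-1}\e^{-(\ell_k(z)-E)^2/|v_k|^2},\\
\Psi_k(z)=O(\e^{-\delta|z-Ep_k|})+\begin{cases}\Phi_k(z),&v_k\cdot z\ge v_{k+1}\cdot z,\\ \Phi_{k+1}(z),&v_k\cdot z\le v_{k+1}\cdot z.\end{cases}
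\end{gathered}
\end{equation}
The first case applies on $K_k$ and the second on $K_{k+1}$. Define $\Psi=\Psi_k$ on $S_k$. Since $\ell_k=\nu+\gamma_k$ on $K_k$, \eqref{eq:match} shows that $\Psi\in L^2(\R^2,\mathrm{d}\mu)$. It also shows that $|\Psi|\ge c$ on the unit disc about $E(p_{k-1}+p_k)/2$, so that $\|\Psi\|\ge c$.

Let $z\in S_k$ and $L=E+|z|$. We claim that for a small fixed $\eps>0$
\begin{equation}\label{eq:overlap}
|\Psi(z')-\Psi_k(z')|\le C\e^{-\delta L}\quad\text{if}\quad|z'-z|\le\eps L .
\end{equation}
We may suppose that $z'\notin S_k$. Then the segment $[z,z']$ meets $\partial S_k$, and \eqref{eq:far} gives $|z'-Ep_j|\ge cL$ for all $j$. So all error terms in \eqref{eq:match} are $O(\e^{-\delta L})$ at $z'$.

If $\nu(z)\le E/3$, then $L\le CE$, and $\nu(z')\le E/2$ for small $\eps$. In this case every $\Phi_j(z')$, and hence every $\Psi_j(z')$, is $O(\e^{-\delta L})$. If $\nu(z)>E/3$, then $|z'-z|\le C\eps|z|$, so the angle between $z$ and $z'$ is small. Then $z'$ lies in $S_{k-1}\cap K_k$ or in $S_{k+1}\cap K_{k+1}$. In the first case both $\Psi(z')$ and $\Psi_k(z')$ equal $\Phi_k(z')+O(\e^{-\delta L})$, and in the second both equal $\Phi_{k+1}(z')+O(\e^{-\delta L})$. This proves \eqref{eq:overlap}.

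The bounded self-adjoint operator $\mathcal R=\cC R\,\cC^*$ on $L^2(\R^2,\mathrm{d}\mu)$ has the kernel $R(z,z')$ and the same non-zero spectrum as $R$. For $z\in S_k$, \eqref{eq:half} gives
\begin{align*}
(\mathcal R\Psi-\tfrac12\Psi)(z)&=\int\big(R(z,z')-R_k(z,z')\big)\Psi(z')\dd\mu(z')\\
&\quad+\int R_k(z,z')\big(\Psi(z')-\Psi_k(z')\big)\dd\mu(z').
\end{align*}
The first integral is $O(\e^{-\delta L})$ by \eqref{eq:local}. So is the second, by \eqref{eq:CT} combined with \eqref{eq:overlap} for $|z'-z|\le\eps L$ and with the boundedness of $\Psi-\Psi_k$ elsewhere. Hence $\|(\mathcal R-\frac12)\Psi\|\le C\e^{-\delta E}\|\Psi\|$. By the spectral theorem $H$ has an eigenvalue $\lambda$ with $|(1+\e^{-E}\lambda)^{-1}-\frac12|\le C\e^{-\delta E}$, and the claim follows.
\end{proof}

\subsection{The Number of Eigenvalues}\label{subsec:N}
\subsubsection{Proof of Theorem \ref{th:main}}
For integers $j\ge j_0$, with $j_0$ large, let $E_j$ be the larger root of $P(E)=j-\beta$. Then $E_j\asymp j^{1/2}$ and $E_{j+1}-E_j\asymp j^{-1/2}$. Proposition \ref{prop:quasi} provides eigenvalues $\e^{E_j'}$ with $|E_j'-E_j|\le C\e^{-\delta E_j}$. After increasing $j_0$ they form a strictly increasing sequence. Remove one copy of each from the list of all eigenvalues, and let $M\in\{0,1,2,\dots,\infty\}$ be the number of those that remain. Each remaining eigenvalue contributes to $\tr R$ a positive term that tends to $1$ as $E\to\infty$. Therefore
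\begin{equation}\label{eq:M}
M=\lim_{E\to\infty}\Big(\tr R-\sum_{j\ge j_0}F(E_j'-E)\Big).
\end{equation}
Since $F$ is Lipschitz and $\sum_j|E_j'-E_j|<\infty$, dominated convergence allows us to replace $E_j'$ by $E_j$ in \eqref{eq:M}.

For $s\ge E_{j_0}$ the number of $j\ge j_0$ with $E_j\le s$ is
\[
\lfloor P(s)+\beta\rfloor-j_0+1=P(s)+\beta+\tfrac12-j_0-B_1(P(s)+\beta),
\]
and $\sum_{j\ge j_0}F(E_j-E)$ is the integral of this function against $-F'(s-E)$ over $s\ge E_{j_0}$. We have $B_1(P+\beta)=(2P')^{-1}\frac{\mathrm{d}}{\mathrm{d}s}B_2(P+\beta)$, and $B_2$ is bounded and Lipschitz. An integration by parts shows that the term with $B_1$ contributes $O(1/E)$. By \eqref{eq:average},
\[
\sum_{j\ge j_0}F(E_j-E)=P(E)+\frac{\pi^2}3a_2+\beta+\frac12-j_0+o(1).
\]
Inserting this and \eqref{eq:trace} into \eqref{eq:M}, we find
\[
M=j_0-\beta-\tfrac12 .
\]
So $M$ is finite, and hence an integer. This forces $\beta=\frac12$ and $M=j_0-1$. For large $j$ all $j_0-1$ remaining eigenvalues lie below $\e^{E_j'}$, so that $\lambda_j=\e^{E_j'}$ and this eigenvalue is simple. Finally,
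\[
P(\log\lambda_j)=P(E_j)+O(E_j\e^{-\delta E_j})=j-\tfrac12+O(\lambda_j^{-\delta/2}),
\]
and \eqref{eq:BS} follows from \eqref{eq:vol}.\qed

\subsubsection{Proof of Corollary \ref{cor:weyl}}
If $\lambda_j<\lambda\le\lambda_{j+1}$ with $j$ large, then $N(\lambda)=j$ and $P(\log\lambda)$ lies between $P(\log\lambda_j)$ and $P(\log\lambda_{j+1})$. Since $\lambda_{j+1}/\lambda_j\to1$, the first claim follows from Theorem \ref{th:main}.

Replacing $\lambda_j$ by $\e^{E_j}$ for $j\ge j_0$ changes the Riesz mean by $O(\lambda^{1-\delta})$ with some $\delta\in(0,1)$, because only $O(\log^2\lambda)$ terms are non-zero. The Riesz mean is the integral of the counting function. Hence, for a large fixed $s_0$,
\[
\sum_{j\ge1}(\lambda-\lambda_j)_+=\int_{s_0}^{E}\Big(P(s)-B_1\big(P(s)+\tfrac12\big)\Big)\e^s\dd s+O(\lambda^{1-\delta}).
\]
A primitive of $P\e^s$ is $(P-P'+P'')\e^s$. Integrating by parts twice, with $B_2'=2B_1$ and $B_3'=3B_2$, we get
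\[
\int_{s_0}^EB_1\big(P(s)+\tfrac12\big)\e^s\dd s=\frac{B_2\big(P(E)+\frac12\big)}{2P'(E)}\,\e^E+O(E^{-2}\e^E).
\]
This proves the second claim.\qed

\subsection{The Fredholm Determinant}\label{subsec:det}
We prove Corollary \ref{cor:det}. The passage from a cubic polynomial to the Airy function is that of \cite{MP}, to which we add error bounds.

The function $J(s)=\sum_j\log(1+\e^s/\lambda_j)$ is holomorphic for $|\im s|<\pi$, and $J'(s)=\tr(1+\e^{-s}H)^{-1}$. Integrating \eqref{eq:trace} gives $J(s)=J_0(s)+O(\e^{-\delta s})$ for real $s\to+\infty$ and a suitable constant $A$.

For $|t|\le2$ and $\xi>0$ we have $|\log(1+\xi\e^{\ii t})|\le C\log(1+\xi)$. Hence $(J-J_0)(s+\ii t)=O(s^3)$ for $|t|\le2$. The two-constants theorem, applied in the upper and lower half-discs of radius $2$ about $s$, now gives
\begin{equation}\label{eq:strip}
(J-J_0)(s+\ii t)=O(\e^{-\delta s}),\qquad|t|\le1 .
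\end{equation}

For large $l$ let $s\asymp\sqrt l$ be the larger root of $J_0'(s)=l$. By Cauchy's formula,
\[
Z_l=\frac1{2\pi}\int_{-\pi}^{\pi}\e^{J(s+\ii t)-l(s+\ii t)}\dd t .
\]
We compare this with
\[
Z_l^0=\frac1{2\pi}\int_\R\e^{J_0(s+\ii t)-l(s+\ii t)}\dd t=\frac{\e^{J_0(s)-ls}}{2\pi}\int_\R\e^{-\frac12J_0''(s)t^2-\frac\ii3a_2t^3}\dd t .
\]
Since $J_0''(s)\asymp s$, we have $Z_l^0\asymp s^{-1/2}\e^{J_0(s)-ls}$. Each factor $|1+\e^{s+\ii t}/\lambda_j|$ decreases in $|t|\in[0,\pi]$. For $1\le|t|\le\pi$ we therefore get from \eqref{eq:strip} that $|\e^{J(s+\ii t)}|\le|\e^{J(s+\ii)}|\le C\e^{J_0(s)-cs}$. So the range $|t|\ge1$ contributes $O(\e^{-\delta s})Z_l^0$ to both integrals. Using \eqref{eq:strip} for $|t|\le1$, we obtain $Z_l=Z_l^0(1+O(\e^{-\delta s}))$.

It remains to write $J_0(s)=J_0(s_*)+J_0'(s_*)(s-s_*)+\frac{a_2}3(s-s_*)^3$ and to evaluate $Z_l^0$ by means of the formula $\Ai(x)=\frac1{2\pi\ii}\int_{c-\ii\infty}^{c+\ii\infty}\e^{\xi^3/3-x\xi}\dd\xi$, $c>0$.\qed

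\section{The Operators $H(\zeta)$ and $H_{m,n}$}\label{sec:examples}
We return to $\hbar=2\pi b^2$. In \cite{LST} the operators \eqref{eq:type1} and \eqref{eq:type2} are defined as Friedrichs extensions from subspaces of $\bigcap_vD(M_v)$ that contain the functions $\e^{-x^2+cx}$. By Proposition \ref{prop:spec} they coincide with the operators of Sect.~\ref{sec:H}. They satisfy \eqref{eq:hyp} and $\lambda_1>0$, so all results of that section apply.

\begin{theorem}\label{th:examples}
Let $b>0$, $\zeta>0$ and $m,n\in\N$. The eigenvalues of $H(\zeta)$ satisfy \eqref{eq:ev1} and those of $H_{m,n}$ satisfy \eqref{eq:ev2}, with $\delta>0$ depending on the parameters.
\end{theorem}

\begin{proof}
In both cases each $\cA_k$ consists of two points, so that
\[
I_k=\frac1{\kappa_k}\int_\R\log(1+\e^{-|s|})\dd s=\frac{\pi^2}{6\kappa_k}.
\]
Since $2|\Delta|=\sum_k\kappa_k$, definition \eqref{eq:P} becomes
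\[
P(E)=\frac{|\Pi_E|}{(2\pi b)^2}-\frac1{24}\sum_k\Big(\kappa_kb^2+\frac1{\kappa_kb^2}\Big).
\]
For $H(\zeta)$ there are four vertices and all $\kappa_k$ equal $1$. The polygon $\Pi_E$ is a rectangle with sides $2E$ and $2E-\log\zeta$. For $H_{m,n}$ the vertices are $(0,-1)$, $(1,0)$, $(-n,m)$, and the $\kappa_k$ are $1,m,n$. The polygon $\Pi_E$ is a right triangle with legs $(m+n+1)E/m$ and $(m+n+1)E/n$. Both claims now follow from Theorem \ref{th:main}.
\end{proof}

Corollary \ref{cor:weyl} gives the following refinement of \eqref{eq:LST}.

\begin{corollary}
As $\lambda\to\infty$, the Riesz mean $\sum_{j\ge1}(\lambda-\lambda_j)_+$ equals
\[
\frac{\lambda}{(\pi b)^2}\Big(\log^2\lambda-\big(2+\tfrac12\log\zeta\big)(\log\lambda-1)\Big)-\frac{b^2+b^{-2}}6\,\lambda+O\Big(\frac\lambda{\log\lambda}\Big)
\]
for the operator $H(\zeta)$, and
\[
\frac{c_{m,n}}{(2\pi b)^2}\,\lambda\big(\log^2\lambda-2\log\lambda+2\big)-d_{m,n}\lambda+O\Big(\frac\lambda{\log\lambda}\Big)
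\]
for the operator $H_{m,n}$. The order of both remainders is sharp: up to $O(\lambda/\log^2\lambda)$ they equal the oscillating term in Corollary \ref{cor:weyl}.
\end{corollary}

\begin{remark}
For $H_{1,1}$ with $b=1$, dropping the remainder in \eqref{eq:ev2} gives $\log\lambda_j\approx\frac{2\pi}3(2j-\frac12)^{1/2}$. For $j=1,2,3$ this is $2.5651$, $3.9183$, $4.9118$. The numerical values in \cite{GHM} are $2.5626$, $3.9182$, $4.9118$.
\end{remark}

\end{document}
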